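\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\B}{\widetilde B}
\newcommand{\cc}{\mathbf c}
\newcommand{\w}{\boldsymbol w}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\seq}{seq}
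\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Maximal green sequences beyond the symmetric case]
{Maximal green sequences for CGL extensions\\ beyond the symmetric case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yakimov constructed maximal green sequences for the cluster algebras of symmetric quantum and Poisson Cauchon--Goodearl--Letzter extensions from a special class of reduced expressions of the longest permutation. We remove the symmetry assumption and find the sharp condition on the eigenvalues of an extension that guarantees a maximal green sequence. Without a condition, there may be none in any seed. For a class that contains all symmetric extensions, we attach a maximal green sequence to every reduced expression and characterize the resulting sequences. For symmetric extensions whose layers are joined only by arrows of infinite type, these are all the maximal green sequences.
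\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting}
A maximal green sequence, in the sense of Keller \cite{K}, turns all vertices of a quiver from green to red while mutating only at green vertices. Such sequences give quantum dilogarithm identities \cite{K} and are used in the construction of canonical bases \cite{GHKK}. Their existence is more delicate than that of reddening sequences, in which red mutations are permitted. Muller \cite{Mu} showed that it is not a mutation invariant, and Mills \cite{Mi} found a mutation class with reddening sequences and no maximal green sequences. Constructions are known for
\begin{enumerate}
\item[(a)] triangular extensions and component preserving shuffles \cite{CL,BMRYZ},
\item[(b)] double Bott--Samelson cells \cite{SW},
\item[(c)] symmetric Cauchon--Goodearl--Letzter (CGL) extensions \cite{Y}.
\end{enumerate}
This paper strengthens the result in (c).

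\subsection{CGL extensions}
A quantum or Poisson CGL extension $R$ of dimension $N$ is an iterated Ore or Poisson--Ore extension with a torus action, which attaches an eigenvalue $\la_k$ to the $k$-th generator. The prime elements of the intermediate algebras partition $[1,N]$ into \emph{layers} and form the cluster of a seed. Let $B$ be the principal part of its exchange matrix. This seed is due to Goodearl and Yakimov \cite{GY2,GY3} for symmetric extensions, and to Liu, Lu and Mi \cite{LLM} for Poisson extensions that need not be symmetric. We construct it in both the quantum and the Poisson setting in Section \ref{s:seed}.

Call a reduced expression of the longest element $w_\circ\in S_N$ \emph{contiguous} if each of its initial subwords maps every $[1,j]$ to an interval. The main theorem of \cite{Y} assumes that $R$ is symmetric and satisfies the conditions on scalars of \cite{GY2,GY3}. It attaches a maximal green sequence of $B$ to each contiguous reduced expression.

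Let $R$ now be arbitrary, and let $k_0<k_1<\dots<k_r$ be a layer. We will see that there are positive integers $1=n_1\mid n_2\mid\dots\mid n_r$ such that
\[
\la_{k_i}=\la_{k_1}^{\pm n_i}\quad\text{(quantum case)},\qquad
\la_{k_i}=\pm n_i\la_{k_1}\quad\text{(Poisson case)}.
\]
We call $(n_1,\dots,n_r)$ the \emph{profile} of the layer. A profile is \emph{small} if it has one of the forms
\[
(1,\dots,1),\qquad (1,\dots,1,2,\dots,2),\qquad (1,3,\dots,3).
\]
The first form includes the empty profile. The extension $R$ is \emph{balanced} if all its profiles have the first form. Symmetric extensions are balanced. So are all quantum extensions, symmetric or not, that satisfy Condition (B) of \cite{Y}.

\begin{thmintro}\label{A}
The following hold in both the quantum and the Poisson setting.
\begin{enumerate}
\item[(a)] If all layers of a CGL extension have small profiles, then $B$ has a maximal green sequence.
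\item[(b)] Every sequence $1=n_1\mid\dots\mid n_r$ that is not small is the profile of a layer in a CGL extension for which $B$ has no maximal green sequence. One can arrange that there is just one other layer, with profile $(1)$.
\item[(c)] For each $n\geq4$ there is a CGL extension of dimension $7$, with profiles $(1)$, $(1)$ and $(1,n)$, such that no matrix mutation equivalent to $B$ has a maximal green sequence.
\end{enumerate}
\end{thmintro}

Call a green vertex \emph{allowed} if it receives no arrow from another layer. Call a sequence of mutations \emph{layered} if each step is at an allowed vertex.

\begin{thmintro}\label{B}
Let $R$ be a balanced quantum or Poisson CGL extension of dimension $N$.
\begin{enumerate}
\item[(a)] Every reduced expression $\w$ of $w_\circ\in S_N$ determines a maximal green sequence $\seq(\w)$ of $B$. The sequences so obtained are exactly the layered maximal green sequences. When $R$ and $\w$ are as in \cite{Y}, $\seq(\w)$ is the sequence constructed there.
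\item[(b)] Every layered sequence can be continued to a layered maximal green sequence. Any two of the latter are related by square and pentagon moves. Their lengths form an interval of integers with maximum $\sum_L\binom{|L|}{2}$, where $L$ runs over the layers.
\item[(c)] Suppose that $R$ is symmetric and $|b_{ij}b_{ji}|\notin\{1,2,3\}$ for all $i,j$ in different layers, or that all entries of $B$ between different layers have a common divisor greater than $1$. Then every maximal green sequence of $B$ has the form $\seq(\w)$.
\end{enumerate}
\end{thmintro}

For example, part (c) lists all maximal green sequences of the standard seeds of quantum unipotent cells \cite{GY4} for the symmetrizable Kac--Moody algebras with right-angled Weyl group, such as $\widehat{\mathfrak{sl}}_2$. An explicit form of the list is in Remark \ref{explicit}.

The proof in \cite{Y} reorders the generators of $R$, which requires symmetry. We use instead a sign property of the skew-symmetric form of $B$, valid for every CGL extension (Theorem \ref{pos}). We combine it with an exact criterion for a shuffle of maximal green sequences of the layers to be a layered maximal green sequence (Theorem \ref{crit}). Theorems \ref{A} and \ref{B} are proved in Section \ref{s:main}.

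\medskip\noindent\textbf{Remark.}
(1) Allowed mutations are the green component preserving mutations of \cite{BMRYZ}. The condition in that paper is checked on the successive mutated quivers. Theorem \ref{crit} turns it into inequalities on the initial matrix.

(2) Section \ref{s:seed} is preparatory, and its Poisson case is essentially \cite[Theorem A]{LLM}. The vectors $\theta^k$ in the proof of Theorem \ref{pos} are counterparts of the weights in Poisson cohomology studied by Lu and Matviichuk \cite{LM}.

(3) For a single Dynkin quiver, the passage from reduced expressions to maximal green sequences is part of the Cambrian theory of Reading and Speyer \cite{R,RS1,RS2}; see also \cite{GW}. Square and pentagon moves were used in \cite{GM,HI} to prove the absence of gaps in the set of lengths for other quivers. The obstruction in Theorem \ref{A}(c) is that of Mills \cite{Mi}. What we add is its realization by a CGL extension.

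(4) As in \cite{Y}, different reduced expressions may give the same sequence. Theorem \ref{A}(b) concerns the initial seed only. We do not address the conjecture of \cite{Y} on prime factors of CGL extensions.

\subsection*{Notation}
We write $[j,k]=\{j,\dots,k\}$, $\N=\Z_{\geq0}$ and $[a]_+=\max(a,0)$. The standard basis of $\Z^N$ is $e_1,\dots,e_N$, and $\Z^k$ is identified with the span of its first $k$ vectors. Inequalities between vectors are coordinatewise. Permutations are read in one-line notation.

\section{Preliminaries on cluster algebras and green sequences}
In this section we fix conventions and record the known results that we use.

\subsection{Upper cluster algebras}
Consider a classical or quantum seed with variables $z_1,\dots,z_N$, exchangeable indices $\ex$, and an $N\times\ex$ exchange matrix $\B$ of full rank. Frozen variables are not inverted. Let $\TT$ be the algebra generated by all $z_l$ and the $z_l^{-1}$ with $l\in\ex$. For $i\in\ex$, let $\UU_i$ be generated by all $z_l$, the mutated variable $z_i'$, and the $z_l^{-1}$ with $l\in\ex\setminus\{i\}$. The upper cluster algebra $\UU$ satisfies
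\begin{equation}\label{U}
\UU=\TT\cap\bigcap_{i\in\ex}\UU_i,\qquad \UU[z_f^{-1}]\cap\TT=\UU\quad\text{for } f\notin\ex.
\end{equation}
For the first equality see \cite[\S\S1,4]{BFZ}, \cite[\S5]{BZ} and \cite[Chapter 2]{GY2}. The second holds because no exchange binomial is divisible by $z_f$, so that the order of vanishing along $z_f$ is the same in all seeds. It shows that $\UU/z_f\UU$ embeds in $\TT/z_f\TT$. Hence $z_f$ is a prime element of $\UU$.

\begin{lemma}\label{step}
Suppose that $N$ is frozen and that the only nonzero entry in row $N$ is $b_{Nj}=\pm1$. Let $\TT'$ and $\UU'$ belong to the seed obtained by deleting $z_N$ and freezing $z_j$. Suppose that $x=z_j^{-1}(z_N+c)$ with $c\in\UU'$, and that $x\in uz_j'+\TT'$ for a unit $u$ of $\TT'$. Then $\UU=\bigoplus_{n\geq0}\UU'x^n$.
\end{lemma}
\begin{proof}
The variable $z_N$ occurs only in the $j$-th exchange relation. Hence
\[
\TT\cap\bigcap_{i\neq j}\UU_i=\bigoplus_n\UU'[z_j^{-1}]z_N^n=\bigoplus_n\UU'[z_j^{-1}]x^n.
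\]
Since $z_N=z_jx-c$, the algebra $\UU_j$ is generated by $\TT'$ and $z_j'$. We have $z_j'z_j\in\KK^\times z_jz_j'+\TT'$, where $\KK$ is the base field. Thus $\UU_j=\bigoplus_n\TT'(z_j')^n=\bigoplus_n\TT'x^n$. Now intersect coefficientwise and use \eqref{U}.
\end{proof}

\subsection{Maximal green sequences}
Let $B=(b_{ij})_{i,j\in\ex}$ be an integer matrix with $d_ib_{ij}=-d_jb_{ji}$ for some positive rationals $d_i$. We draw an arrow $i\to j$ when $b_{ji}>0$. With this convention our matrices have the sign used in \cite{LLM}, and our quivers are those of \cite{Y}. An arrow has \emph{infinite type} if $|b_{ij}b_{ji}|\geq4$. Let $\alpha_i$ be the standard basis of $\Z^\ex$, and define a skew-symmetric form by
\[
\omega(\alpha_i,\alpha_j)=d_jb_{ji}.
\]

Append an identity matrix below $B$ and mutate. The columns $\cc_j$ of the lower block are the $c$-vectors. Each is either nonnegative (\emph{green}) or nonpositive (\emph{red}) \cite{GHKK}. If $(b'_{ij})$ is the upper block, then $d_jb'_{ji}=\omega(\cc_i,\cc_j)$ by \cite{NZ}. Mutation at a green vertex $k$ acts by
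\begin{equation}\label{cmut}
\cc_k\mapsto-\cc_k,\qquad \cc_j\mapsto\cc_j+[b'_{kj}]_+\cc_k\quad(j\neq k).
\end{equation}
A sequence $k_1,\dots,k_p$ of green mutations is a \emph{maximal green sequence} if all vertices are red at its end. We record it also by the vectors $\beta_1,\dots,\beta_p$, where $\beta_i$ is the $c$-vector of $k_i$ just before step $i$. The following properties of such sequences are proved in \cite{BHIT}.
\begin{enumerate}
\item[(G1)] Every $\alpha_j$ occurs among the $\beta_i$. There is a permutation $\pi$ such that the final $c$-vectors are $-\alpha_{\pi(j)}$ and the final matrix is $(b_{\pi(i)\pi(j)})$.
\item[(G2)] The sequence $k_2,\dots,k_p,\pi^{-1}(k_1)$ is a maximal green sequence of $\mu_{k_1}(B)$, with the same $\pi$.
\item[(G3)] No step is at the head of an arrow of infinite type.
\end{enumerate}

\begin{lemma}\label{cone}
After $i$ steps of a maximal green sequence, the $c$-vectors generate the same convex cone as $\beta_{i+1},\dots,\beta_p,-\beta_1,\dots,-\beta_i$.
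\end{lemma}
\begin{proof}
Apply (G2) $i$ times, and identify the standard basis for the rotated sequence with the $c$-vectors after $i$ steps. The recursion \eqref{cmut} is linear and its coefficients depend only on the exchange matrices. So the rotated sequence begins with $\beta_{i+1},\dots,\beta_p$, reaches the basis $-\alpha_{\pi(j)}$, and continues with $-\beta_1,\dots,-\beta_i$. These vectors are nonnegative combinations of its standard basis, and they include that basis by (G1).
\end{proof}

\section{Quantum and Poisson CGL extensions}
In this section we construct the exchange matrix of an arbitrary CGL extension and prove its sign property. We then show how to build extensions with prescribed matrices.

\subsection{Prime elements}
A \emph{quantum CGL extension} over a field $\KK$ is an iterated Ore extension
\[
R=\KK[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]
\]
with a rational action of a torus $T$ by automorphisms, subject to three conditions. The $x_k$ are eigenvectors. The $\delta_k$ are locally nilpotent. For each $k$, some $h_k\in T$ acts as $\sigma_k$ on the subalgebra $R_{k-1}$ generated by $x_1,\dots,x_{k-1}$, and its eigenvalue $\la_k$ on $x_k$ is not a root of unity.

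A \emph{Poisson CGL extension} is defined likewise, in characteristic $0$. Here $R$ is a polynomial ring with $\{x_k,a\}=\sigma_k(a)x_k+\delta_k(a)$ for $a\in R_{k-1}$, the element $h_k$ lies in $\operatorname{Lie}T$, and $\la_k\neq0$. In either case $R$ is \emph{symmetric} if it is also a CGL extension for the reverse order of the generators.

We treat both cases at once. Let $G$ be the group $\KK^\times$ in the quantum case and $\KK$ in the Poisson case, \emph{written additively in both}. Each $\la_k$ has infinite order in $G$. Let $\La\colon\Z^N\times\Z^N\to G$ be the alternating biadditive map such that $\La(e_k,e_l)$ is the eigenvalue of $h_k$ on $x_l$ for $l<k$. The \emph{weight} of $g\in\Z^N$ is the $T$-weight of $x_1^{g_1}\cdots x_N^{g_N}$. Evaluating at $h_k$ gives
\begin{equation}\label{wt0}
\La(e_k,g)=-g_k\la_k\qquad\text{if $g\in\Z^k$ has weight zero.}
\end{equation}

For $\la\in G$, put $[a,b]_\la=ab-\la ba$ in the quantum case and $[a,b]_\la=\{a,b\}-\la ab$ in the Poisson case. Two elements \emph{quasi-commute} if some $[a,b]_\la$ vanishes. Order the monomials $x_1^{g_1}\cdots x_N^{g_N}$ lexicographically, with $g_N$ most significant, and let $\deg a\in\N^N$ be the leading exponent of $a\neq0$. The defining relations show that $\deg$ is additive and that
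\begin{equation}\label{lead}
\deg[a,b]_\la=\deg a+\deg b\qquad\text{if }\la\neq\La(\deg a,\deg b).
\end{equation}

An element $p\neq0$ is \emph{prime} if $pR=Rp$ is a two-sided, respectively Poisson, ideal whose factor ring is a domain. Given a partition of $[1,N]$ into layers, let $k[-1]$ and $k[1]$ be the predecessor and the successor of $k$ in its layer, or $-\infty$ and $+\infty$ if these do not exist.

\begin{theorem}[{\cite[\S4]{GY1}, \cite[\S5]{GY3}}]\label{primes}
Up to a scalar, $R_k$ has a unique homogeneous prime element $p_k\notin R_{k-1}$. There is a partition of $[1,N]$ into layers such that $p_k=x_k$ and $\delta_k=0$ if $k[-1]=-\infty$, while otherwise
\[
p_k=p_{k[-1]}x_k-c_k,\qquad c_k\in R_{k-1}.
\]
The element $p_j$ is prime in $R_k$ for $j\leq k<j[1]$. It quasi-commutes with all $p_l$, and with the $x_l$ for $l<j[1]$.
\end{theorem}

Put $\ex=\{j\mid j[1]\neq+\infty\}$ and $\bar e_k=\deg p_k$. Thus $\bar e_k$ is the sum of the $e_l$ over all $l\leq k$ in the layer of $k$. Let $j\in\ex$ and $k=j[1]$. Since $p_k$ is prime, $c_k\notin p_jR_{k-1}$. If $a$ is $x_l$ or $p_l$ with $l<k$, then $[p_k,a]_{\La(\bar e_k,\deg a)}=0$. The term of degree zero in $x_k$ of this identity gives
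\begin{equation}\label{cnormal}
[c_k,a]_{\La(\bar e_k,\deg a)}=p_j\delta_k(a)\in p_jR_{k-1}.
\end{equation}

\subsection{The seed}\label{s:seed}
The $\la_k$ are nonzero in $G\otimes\Q$, so we may fix a homomorphism $\psi\colon G\to\Q$ that vanishes on none of them. Our results hold for every such choice. Put
\[
\ep_k=\operatorname{sign}\psi(\la_k),\qquad d_j=|\psi(\la_{j[1]})|\quad(j\in\ex),
\]
and extend $\psi\circ\La$ to a form $\La_\psi$ on $\Q^N$. Applying \eqref{wt0} at the last nonzero coordinate shows that
\begin{equation}\label{nondeg}
\text{a vector $g\in\Q^N$ of weight zero is determined by }\La_\psi(\cdot,g).
\end{equation}

To speak of quantum seeds one needs Condition (A) of \cite{Y}: the scalars $\La(e_k,e_l)$, $l<k$, have square roots that generate a subgroup of $\KK^\times$ without elements of order $2$. It is needed only for part (b) below.

\begin{proposition}\label{seed}
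Let $R$ be any quantum or Poisson CGL extension.
\begin{enumerate}
\item[(a)] For each $j\in\ex$ there is a unique $\gamma^j\in\Z^N$ of weight zero with $\La(\bar e_i,\gamma^j)=-\delta_{ij}\la_{j[1]}$ for all $i$. Define $\B=(b_{ij})$ by $\ep_{j[1]}\gamma^j=\sum_ib_{ij}\bar e_i$. Then
\begin{equation}\label{shape}
b_{j[1],j}=-\ep_{j[1]},\qquad b_{ij}=0\quad(i>j[1]),\qquad d_ib_{ij}=-d_jb_{ji}\quad(i,j\in\ex).
\end{equation}
\item[(b)] Assume Condition (A) in the quantum case. After rescaling the generators, $R$ is the upper cluster algebra of the seed $(p_1,\dots,p_N;\B)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Uniqueness follows from \eqref{nondeg}. We argue by induction on $N$. By \eqref{wt0}, the vectors $\gamma^i$ for $R'=R_{N-1}$ also serve for $R$. If $N[-1]=-\infty$, we only add a frozen variable with a zero row, and both claims are clear.

Let $j=N[-1]$ be finite. Let $\TT'$ be generated by $p_1,\dots,p_{N-1}$ and the $p_i^{-1}$ with $i[1]<N$. It contains $R'$ by Theorem \ref{primes}. Write $c_N=c_0+p_ja$, where $a\in\TT'$ and $c_0$ does not involve $p_j$. If $c_0=0$, then the product of $c_N$ and some elements $p_i$ with $i[1]<N$ lies in $p_jR'$. These $p_i$ are not in $p_jR'$, since $\bar e_i\not\geq\bar e_j$, and neither is $c_N$. As $p_j$ is prime, we conclude that $c_0\neq0$.

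Take a Laurent monomial $\prod_lp_l^{g_l}$ in $c_0$ and put $\gamma=\sum_lg_l\bar e_l-\bar e_N$. This vector has weight zero. By \eqref{cnormal}, $\La(\bar e_l,\gamma)=0$ for $l\neq j,N$. Since $g_j=0$ and $\La(\gamma,\gamma)=0$, also $\La(\bar e_N,\gamma)=0$. By \eqref{wt0}, $\La(e_N,\gamma)=\la_N$, so $\La(\bar e_j,\gamma)=-\la_N$. Thus $\gamma=\gamma^j$, and by uniqueness $c_0$ has only one term. This gives the first two formulas in \eqref{shape}. The third follows from
\begin{equation}\label{pair}
\La_\psi(\ep_{i[1]}\gamma^i,\ep_{j[1]}\gamma^j)=-d_jb_{ji}.
\end{equation}

For (b), the equations for the $\gamma^i$, with Condition (A) in the quantum case, give the compatibility required of a seed. The monomial $c_0$ has nonnegative exponents at the frozen variables. We can therefore rescale $x_N$ so that $x_N-a=p_j^{-1}(p_N+c_0)$ is a unit of $\TT'$ times the mutated variable $p_j'$. Lemma \ref{step} and the induction hypothesis give $\UU=\bigoplus_nR'x_N^n=R$.
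\end{proof}

From now on $B$ is the principal part of $\B$. Under the assumptions of \cite{Y} we can choose $\psi$ with $\ep_{j[1]}=1$ for all $j\in\ex$, and we do so. The equations in (a) are then those that define the Goodearl--Yakimov seed.

By \eqref{shape}, the exchangeable indices of a layer form a path in the quiver. If $j$ and $k=j[1]$ are both exchangeable, then $b_{jk}=\ep_kd_k/d_j$. Moreover $\la_{k[1]}=\La(\gamma^j,\gamma^k)=-\La(\gamma^k,\gamma^j)=\pm b_{jk}\la_k$ in $G$. So a layer $L=\{k_0<\dots<k_r\}$ has a profile as claimed in the introduction, namely $n_i=d_{k_{i-1}}/d_L$, where $d_L=d_{k_0}$.

\subsection{The sign property}
For $u<v$ in a layer $L$, define
\[
\beta_{uv}=\sum_{j\in L,\ u\leq j<v}\frac{d_L}{d_j}\,\alpha_j.
\]
If the profile of $L$ is $(1,\dots,1)$, these are the positive roots of type $A_{|L|-1}$.

\begin{theorem}\label{pos}
Let $u<v$ lie in one layer and $u'<v'$ in another, with $v<v'$.
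\begin{enumerate}
\item[(a)] For every CGL extension, $\ep_v\,\omega(\beta_{uv},\beta_{u'v'})\geq0$.
\item[(b)] A symmetric extension is balanced, and for it $\omega(\beta_{uv},\beta_{u'v'})=0$ unless $u<u'<v$.
\end{enumerate}
\end{theorem}
\begin{proof}
Embed $\Q^\ex$ in $\Q^N$ by $\alpha_j\mapsto\ep_{j[1]}\gamma^j$. By \eqref{pair}, $\omega$ is the restriction of $-\La_\psi$. The coefficient of $\bar e_j$ in a vector $f$ is $f_j-f_{j[1]}$, so
\begin{equation}\label{betapair}
\La_\psi(f,\beta_{uv})=d_L(f_v-f_u).
\end{equation}
Let $L$ and $L'$ be the layers of $v$ and $v'$. Since $\beta_{uv}\in\Q^v$, we obtain
\begin{equation}\label{coord}
\omega(\beta_{uv},\beta_{u'v'})=d_{L'}\,(\beta_{uv})_{u'}.
\end{equation}
We determine the sign of this coordinate in two steps.

\emph{Step 1.} We claim that for each $k\in L$ with $j=k[-1]$ finite, there are an index $l(k)<k$ in $L$ and a vector $\theta^k\in\Z^k$ of weight zero such that
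\begin{equation}\label{theta}
\theta^k_k=\theta^k_{l(k)}=-1,\qquad \theta^k_i\geq0\ \text{ for all other }i,\qquad
\La(f,\theta^k)=(f_k-f_{l(k)})\la_k.
\end{equation}
Among the elements of $c_k+p_jR_{k-1}$ that are homogeneous of the same weight as $p_k$, choose $c$ of least degree. It is nonzero. Also $\deg c\not\geq\bar e_j$, since otherwise we could cancel its leading term by a multiple of $p_j$. Put $\theta=\deg c-\bar e_k$. Then $\theta$ has weight zero, $\theta_k=-1$, and $\theta+e_k\not\geq0$.

Formula \eqref{cnormal} shows that $[c,x_l]_{\La(\bar e_k,e_l)}\in p_jR_{k-1}$ for $l<k$. If $\La(e_l,\theta)\neq0$, this element has degree $\deg c+e_l$ by \eqref{lead}. Hence $\deg c+e_l\geq\bar e_j$, that is, $\theta+e_k+e_l\geq0$. This can hold for at most one $l<k$. It forces $\theta_l=-1$, and so $l\in L$.

By \eqref{wt0}, $\La(e_k,\theta)=\la_k$ and $\La(e_i,\theta)=0$ for $i>k$. The identity $\La(\theta,\theta)=0$ now shows that such an $l$ exists and that $\La(e_l,\theta)=-\la_k$. This proves the claim.

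\emph{Step 2.} Join each $k$ to $l(k)$. This gives a tree on $L\cap[1,v]$ in which $v$ is a leaf. Direct the edge towards $k$ if $\ep_k=1$, and away from $k$ otherwise. If $t(k)$ and $h(k)$ are its tail and head, then
\[
\La_\psi(f,\theta^k)=|\psi(\la_k)|\,(f_{h(k)}-f_{t(k)}).
\]
Suppose that the edges of $k\neq k'$ have the same head. Their tails differ, so \eqref{theta} makes both $\La_\psi(\theta^{k'},\theta^k)$ and $\La_\psi(\theta^k,\theta^{k'})$ negative. If they have the same tail, both numbers are positive. Either case contradicts skew-symmetry.

So the tree is a directed path. It ends at $v$ if $\ep_v=1$ and starts at $v$ if $\ep_v=-1$. By \eqref{nondeg} and \eqref{betapair},
\begin{equation}\label{sumtheta}
\ep_v\beta_{uv}=d_L\sum_k\theta^k/|\psi(\la_k)|,
\end{equation}
where the sum is over the edges of the path between $u$ and $v$. The coordinates of $\theta^k$ outside $L$ are nonnegative, so (a) follows from \eqref{coord}.

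For (b), let $i$ be the least index with $\theta^k_i\neq0$. The analog of \eqref{wt0} for the reverse presentation gives $\La(e_i,\theta^k)=-\theta^k_i\la_i^*$, where $\la_i^*\in G$ has infinite order. Hence $i=l(k)$ and $\la_k=-\la^*_{l(k)}$. Two edges with the same $l(k)$ would thus have the same head or the same tail. So $l$ is injective, which forces $l(k)=k[-1]$. It follows that $\theta^k$ is supported on $[k[-1],k]$, and by \eqref{sumtheta} that $\beta_{uv}$ is supported on $[u,v]$. This gives the vanishing statement. Finally, if $j=k[-1]$ has a predecessor, then $\la_k=\La(\theta^j,\theta^k)=-\La(\theta^k,\theta^j)=\la_j$.
\end{proof}

\subsection{Extensions with a prescribed matrix}
\begin{proposition}\label{real}
Fix a partition of $[1,N]$ into layers and an $N\times\ex$ exchange matrix $\B$ with $b_{j[1],j}=\pm1$ and $b_{ij}=0$ for $i>j[1]$. Suppose that for each $j\in\ex$, some sequence of mutations at indices $i$ with $i[1]<j[1]$ brings column $j$ to the form
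\begin{equation}\label{form}
\pm(g-e_{j[1]}),\qquad g\in\N^{j[1]-1}.
\end{equation}
Then there are a quantum and a Poisson CGL extension over $\C$ with these layers and this exchange matrix. The quantum one satisfies Condition (A).
\end{proposition}
\begin{proof}
Choose integer symmetrizers $d_j$. The columns $b^j$ extend to a basis of $\Z^N$. So there is an integral skew-symmetric form $\Omega$ with $\Omega(e_i,b^j)=-d_j\delta_{ij}$, and there is a torus $T$ with character lattice $\Z^N/\sum_j\Z b^j$. Take a seed $(p_1,\dots,p_N;\B)$ with
\[
p_ip_l=q^{\Omega(e_i,e_l)}p_lp_i\quad(q=4),\qquad\text{respectively}\qquad\{p_i,p_l\}=\Omega(e_i,e_l)p_ip_l.
\]
Give $p_i$ the weight $e_i$. Then all cluster variables are homogeneous. We record eigenvalues by their exponents of $q$ in the quantum case, and choose $\psi$ accordingly. Let $R_k$ be the upper cluster algebra of the seed with variables $p_1,\dots,p_k$ and exchangeable indices $\{i\mid i[1]\leq k\}$. We show that $R_k$ is obtained from $R_{k-1}$ by a CGL step.

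Put $j=k[-1]$, $t=p_j^{-1}p_k$ and $f=e_k-e_j$, with $p_{-\infty}=1$ and $e_{-\infty}=0$. The functional $\Omega(f,\cdot)$ on $\Z^{k-1}$ kills the $b^i$ with $i[1]<k$. By the triangular shape of $\B$, it extends to a functional $h_k$ on $\Z^N$ that kills all columns. This is a cocharacter of $T$. It defines the map $\sigma_k$ on $R_{k-1}$ given by $a\mapsto tat^{-1}$, respectively $a\mapsto\{t,a\}/t$. If $j=-\infty$, we may choose $h_k(e_k)=1$, and we take $x_k=p_k$ and $\delta_k=0$.

Let $j$ be finite. Then $f-b_{kj}b^j\in\Z^{k-1}$, so
\[
h_k(f)=\Omega(f,f-b_{kj}b^j)=-b_{kj}d_j\neq0.
\]
Apply the given mutations to obtain a cluster $(z_l)$ with $z_j=p_j$ and $z_k=p_k$. By \eqref{form}, a scalar multiple of $z_j'$ has the form $x_k=p_j^{-1}(p_k+c)$. Here $c$ is a multiple of a cluster monomial of $R_{k-1}$ that does not involve $p_j$. Lemma \ref{step} gives $R_k=\bigoplus_nR_{k-1}x_k^n$.

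For $a\in R_{k-1}$, let $\delta_k(a)$ be $x_ka-\sigma_k(a)x_k$, respectively $\{x_k,a\}-\sigma_k(a)x_k$. Since $x_k=t+p_j^{-1}c$, this element lies in $R_k\cap R_{k-1}[p_j^{-1}]=R_{k-1}$. The map $\delta_k$ kills $z_l$ for $l<k$, $l\neq j$, because $z_l$ and $z_j'$ lie in one cluster. It sends $p_j$ to a multiple of $c$. So it lowers the degree in $p_j$ of Laurent expansions in this cluster. These expansions are polynomial in $p_j$, so $\delta_k$ is locally nilpotent.

Thus $R_N$ is a CGL extension with $\la_k=h_k(f)$. The $p_k$ are its prime elements from Theorem \ref{primes}, because $p_k$ is frozen in $R_k$. The relations $p_k=p_jx_k-c$ identify the layers, and the equations of Proposition \ref{seed}(a) identify the matrix with $\B$.
\end{proof}

\section{Layered sequences}
In this section we study layered sequences combinatorially, first for arbitrary layers and then for the paths that occur in CGL extensions.

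\subsection{A criterion}
Let $B$ be a skew-symmetrizable matrix whose indices are partitioned into layers. Let $B^0$ be obtained by setting all entries between different layers to zero. The maximal green sequences of $B^0$ are the shuffles of those of the layers.

\begin{theorem}\label{crit}
The layered maximal green sequences of $B$ are exactly the maximal green sequences of $B^0$ whose vectors $\beta_1,\dots,\beta_p$ satisfy
\begin{equation}\label{ineq}
\omega(\beta_i,\beta_j)\geq0\quad\text{whenever $i<j$ and $\beta_i,\beta_j$ belong to different layers.}
\end{equation}
Here $\omega$ is the form of $B$. Along any layered sequence, $B$ and $B^0$ have the same $c$-vectors.
\end{theorem}
\begin{proof}
Suppose that the $c$-vectors of $B$ and $B^0$ agree at some stage. Since $d_jb'_{ji}=\omega(\cc_i,\cc_j)$, the two exchange matrices then agree within each layer. By \eqref{cmut}, the $c$-vectors still agree after an allowed mutation. This proves the last claim.

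It follows that a layered maximal green sequence of $B$ is the same as a maximal green sequence of $B^0$ with the following property: before each step $i$, we have $\omega(\beta_i,\cc)\geq0$ for the $c$-vectors $\cc$ of all other layers. Apply Lemma \ref{cone} to each such layer. Its $c$-vectors generate the same cone as its vectors $\beta_j$ with $j>i$ and $-\beta_j$ with $j<i$. So the property is equivalent to \eqref{ineq}.
\end{proof}

\subsection{Layers of type $A$}
Let $[1,N]$ be partitioned into layers, and let $B$ be indexed by $\ex$. Assume that each block of $B^0$ is an orientation of the type $A$ diagram joining consecutive indices. The Weyl group of $B^0$ is $W=\prod_LS_L$, and its positive roots are the $\beta_{uv}$. To a seed of $B^0$ attach the cone of linear functionals that are nonnegative on its $c$-vectors. We use the following facts from \cite{R,RS1} and \cite[\S5]{RS2}.
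\begin{enumerate}
\item[(C1)] All $c$-vectors of $B^0$ are roots. The cones form a complete fan, and two of them share a facet exactly when they are related by a mutation.
\item[(C2)] Each cone is a union of Weyl chambers. The resulting partition of $W$ is a lattice congruence $\equiv$ of the weak order.
\end{enumerate}

A permutation in $S_N$ determines the chamber on which $\beta_{uv}$ is positive exactly when $u$ stands to the left of $v$. The initial subwords of a reduced expression $\w$ of $w_\circ$ interchange each pair $u<v$ once. This gives a total order $\prec_{\w}$ on the positive roots. Call $\beta_{uv}$ \emph{active} if interchanging $u$ and $v$ moves the chamber into a new cone. By (C1), the active roots in the order $\prec_{\w}$ form a maximal green sequence $\act(\w)$ of $B^0$.

\begin{lemma}\label{lift}
Every green sequence of $B^0$ is an initial segment of some $\act(\w)$. In particular, its length is at most $\sum_L\binom{|L|}2$.
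\end{lemma}
\begin{proof}
We first lift the sequence to a saturated chain in $W$. Suppose that the chain has reached a chamber $x$ in the cone $K$, and that the next cone is $K'$. The mutation is green, so there is a cover $x'\lessdot y'$ with $x'$ in $K$ and $y'$ in $K'$. By (C2), $x\vee y'\equiv x'\vee y'=y'$. A lattice quotient sends covers to covers or equalities. Hence a saturated chain from $x$ to $x\vee y'$ passes from $K$ directly to $K'$ and stays there. Continue in this way, and then extend to a maximal chain of $W$.

To lift this chain to $S_N$, first go up from the identity to a permutation that lists the layers one after another, each in increasing order. Perform the chain of $W$ inside these blocks, and then go up to $w_\circ$.
\end{proof}

\begin{definition}
Let $\w$ be any reduced expression of $w_\circ$. Starting from $B$, repeatedly mutate at the allowed vertex whose $c$-vector is least for $\prec_{\w}$, until no vertex is allowed. The resulting sequence is $\seq(\w)$.
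\end{definition}

The process stops by Theorem \ref{crit} and Lemma \ref{lift}. On sequences of $c$-vectors, a \emph{square move} interchanges consecutive terms $\beta,\beta'$ with $\omega(\beta,\beta')=0$. A \emph{pentagon move} replaces consecutive terms $\beta,\beta'$ of one layer with $\omega(\beta,\beta')>0$ by $\beta',\beta+\beta',\beta$, or conversely.

\begin{theorem}\label{typeA}
Suppose that $B$ has at least one layered maximal green sequence.
\begin{enumerate}
\item[(a)] Every layered sequence that cannot be continued is a maximal green sequence, and any two such sequences are related by square and pentagon moves.
\item[(b)] The map $\seq$ is onto the set of layered maximal green sequences. One has $\seq(\w)=\act(\w)$ if and only if $\act(\w)$ satisfies \eqref{ineq}.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By a state we mean the set of $c$-vectors reached by a layered sequence. It determines the exchange matrix up to relabeling. Suppose that two distinct $c$-vectors $\beta,\beta'$ are allowed in a state.

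If $\omega(\beta,\beta')=0$, the two mutations commute. Mutation at $\beta$ fixes $\beta'$ and changes the other $c$-vectors by multiples of $\beta$. So $\beta'$ remains allowed, and the same holds with the roles reversed.

If $\omega(\beta,\beta')\neq0$, the two vertices lie in one layer, since both are allowed. Say $\omega(\beta,\beta')>0$. The layer has mutation type $A$, so the vertices are joined by a simple arrow. By the pentagon relation, the green sequences $(\beta,\beta')$ and $(\beta',\beta+\beta',\beta)$ of $B^0$ lead to the same set of $c$-vectors. They leave the $c$-vectors $\cc$ of the other layers unchanged. Both are layered for $B$, because $\omega(\beta,\cc)\geq0$ and $\omega(\beta',\cc)\geq0$.

We now argue as in Newman's lemma \cite{N}. We claim that all maximal layered continuations of a state end in the same state and are related by moves. Use induction on the greatest length of a continuation, which is finite by Lemma \ref{lift}. For two continuations with the same first step, apply the induction hypothesis. If the first steps differ, complete them to a square or a pentagon as above, and continue maximally from its end. By induction, each of the two given continuations is related to the continuation along its own side of the polygon. This proves the claim. One continuation of the initial state ends with all vertices red, so all maximal ones do.

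(b) By (a), each $\seq(\w)$ is a layered maximal green sequence, and so it satisfies \eqref{ineq}. Suppose that $\act(\w)$ satisfies \eqref{ineq}, so that it is layered. Just before an active interchange, every green $c$-vector is positive on the current chamber. Its pair has therefore not yet been interchanged. Hence the next active root is the $\prec_{\w}$-least green $c$-vector, and $\act(\w)=\seq(\w)$. Surjectivity now follows from Theorem \ref{crit} and Lemma \ref{lift}.
\end{proof}

\subsection{Valued layers}
Fix integers $1=n_1\mid\dots\mid n_r$ and signs $\kappa_1,\dots,\kappa_{r-1}$. Let $P$ be the $r\times r$ matrix whose nonzero entries are
\[
b_{i+1,i}=-\kappa_i,\qquad b_{i,i+1}=\kappa_in_{i+1}/n_i.
\]
Choose finite fields $F_1\subseteq\dots\subseteq F_r$ with $[F_i:F_1]=n_i$. A \emph{module} $V$ consists of finite dimensional $F_i$-spaces $V_i$ and $F_i$-linear maps
\[
\varphi_i\colon V_i\to V_{i+1}\ \text{ if }\kappa_i=1,\qquad
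\varphi_i\colon V_{i+1}\to V_i\ \text{ if }\kappa_i=-1.
\]
These are the modules over a hereditary algebra of type $P$ \cite{DR}. Put $D_i=\dim_{F_1}V_i$. The dimension vector of $V$ is $\sum_iD_i\alpha_i/n_i$. A \emph{brick} is a module whose endomorphism ring is a division ring. We use the following dictionary, from \cite{I} and \cite[Appendix]{DK}.
\begin{enumerate}
\item[(H)] The maximal green sequences of $P$ are the sequences of dimension vectors of bricks $X_1,\dots,X_p$ such that $\Hom(X_i,X_j)=0$ for $i<j$, and every module has an ascending filtration whose $i$-th factor is a direct sum of copies of $X_i$. They also correspond to the finite maximal chains of torsion classes $\mathcal G_0\subset\dots\subset\mathcal G_p$, with $X_i\in\mathcal G_{i-1}^\perp\cap\mathcal G_i$.
\end{enumerate}

\begin{proposition}\label{good}
If $(n_1,\dots,n_r)$ is small, then $P$ has a maximal green sequence made of segments $\Gamma_1,\dots,\Gamma_r$ with the following properties.
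\begin{enumerate}
\item[(i)] For $s<s'$, the segment $\Gamma_s$ precedes $\Gamma_{s'}$ if and only if $\kappa_s=1$.
\item[(ii)] The vectors in $\Gamma_s$ are nonnegative combinations of the vectors $\sum_{i=u}^s\alpha_i/n_i$ with $u\leq s$.
\end{enumerate}
If all $n_i$ equal $1$, this sequence has length $\binom{r+1}2$.
\end{proposition}
\begin{proof}
Let $\CC_s$ be the class of modules such that, for every $i<s$, the map $\varphi_i$ is injective if $\kappa_i=1$ and surjective if $\kappa_i=-1$. Let $\HH_s\subseteq\CC_s$ consist of those with $V_i=0$ for $i>s$. Both classes are closed under extensions and direct summands. The class $\CC_1$ contains all modules, and $\CC_r=\HH_r$.

We make two observations. First, a morphism in $\CC_s$ that vanishes at the vertex $s$ vanishes at all $i<s$. Second, let $V\in\CC_s$ and let $U_s\subseteq V_s$ be an $F_s$-subspace. Define $U_{s-1},\dots,U_1$ by taking preimages or images under the $\varphi_i$. Then the injectivity and surjectivity conditions for $i<s$ hold for both $(U_i)$ and $(V_i/U_i)$.

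Let $s<r$. If $\kappa_s=1$, take $U_s=\ker\varphi_s$ and $U_i=0$ for $i>s$. Then $U\in\HH_s$ and $V/U\in\CC_{s+1}$. The first observation gives $\Hom(\HH_s,\CC_{s+1})=0$. If $\kappa_s=-1$, take $U_s=\operatorname{im}\varphi_s$ and $U_i=V_i$ for $i>s$. Then $U\in\CC_{s+1}$ and $V/U\in\HH_s$, and $\Hom(\CC_{s+1},\HH_s)=0$.

Arrange the classes $\HH_s$ in the order (i). We have shown that every module has a filtration with factors in these classes, in this order, and that there are no nonzero morphisms from an earlier class to a later one. So they define a chain of torsion classes, in which consecutive terms $\mathcal G\subset\mathcal G'$ have $\mathcal G^\perp\cap\mathcal G'=\HH_s$.

Each $\HH_s$ has finitely many indecomposables. Indeed, if $s=1$ or $n_s>n_{s-1}$, then $(n_1,\dots,n_s)$ is $(1)$, $(1,\dots,1,2)$ or $(1,3)$. These diagrams are Dynkin, hence of finite representation type \cite{DR}. If $n_s=n_{s-1}$, then $\varphi_{s-1}$ is $F_s$-linear. A module in $\HH_s$ is then the direct sum of copies of the simple module at $s$ and a module with $\varphi_{s-1}$ bijective. Modules of the latter kind form a category equivalent to $\HH_{s-1}$.

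A torsion class between $\mathcal G$ and $\mathcal G'$ is determined by its intersection with $\HH_s$. So our chain refines to a finite maximal chain. By (H) we obtain a maximal green sequence satisfying (i), with the bricks of $\Gamma_s$ in $\HH_s$. Modules in $\HH_s$ have $D_1\leq\dots\leq D_s$, which gives (ii).

If all $n_i$ equal $1$, then $\HH_s$ has $s$ indecomposables, each with $D_s=1$. None has a proper filtration in $\HH_s$, so all of them occur in $\Gamma_s$.
\end{proof}

\begin{proposition}\label{bad}
Suppose that $(n_1,\dots,n_r)$ is not small and that all $\kappa_i$ equal $1$. Let $m\geq r$, and define a functional $\xi$ by $\xi(\alpha_i)=-n_i$ for $i<r$ and $\xi(\alpha_r)=mn_r$. Then no maximal green sequence of $P$ has an index $s$ with $\xi(\beta_i)\leq0$ for $i\leq s$ and $\xi(\beta_i)\geq0$ for $i>s$.
\end{proposition}
\begin{proof}
Suppose that there is one, with bricks $X_1,\dots,X_p$. On modules, $\xi=mD_r-D_1-\dots-D_{r-1}$. Call a module a \emph{flag} if all $\varphi_i$ are injective. Then $\xi>0$ on nonzero flags, and submodules of flags are flags. So the filtration of a flag involves only the $X_i$ with $i>s$.

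These $X_i$ are themselves flags. Otherwise $X_i$ has a nonzero submodule $U$ with $U_r=0$. The first brick $X_l$ in the filtration of $U$ embeds in $X_i$ and has $\xi<0$. Then $l\leq s<i$, which contradicts (H).

Since the profile is not small, either $n_r\geq4$, or $n_r=3$ and $n_2=1$. Put $a=1$ in the first case and $a=2$ in the second. The flags with $D_{a+1}=D_r$ form the category of flags for the profile $(1,n_r)$, respectively $(1,1,3)$. The function $D_r-D_{a+1}$ is additive and nonnegative on flags, so all factors of such a flag are of the same kind. For the shorter profile we thus have a finite sequence of bricks that are flags, that filters every flag, and that has no nonzero morphisms from earlier to later terms. We show that this is impossible.

For $(1,n_r)$, put the simple module at the vertex $1$ in front. By (H), we obtain a maximal green sequence that starts at the head of the arrow $2\to1$. This contradicts (G3).

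For $(1,1,3)$ the algebra is tame, and we use its standard properties \cite{DR}. The defect of a dimension vector $(y_1,y_2,y_3)$ is $y_1+y_2-3y_3$. An indecomposable module is preprojective, regular or preinjective as its defect is negative, zero or positive. A regular module has no submodule of positive defect, so it is a flag.

There are infinitely many simple regular modules, so one of them is not in our sequence. The first brick $X$ in its filtration is a proper submodule, hence preprojective. The last brick $Y$ is a proper quotient, hence preinjective. We have $\Hom(X,Y)=0$. Write $X=\tau^{-e}X_0$, where $X_0$ is indecomposable projective and $\tau$ is the Auslander--Reiten translation. Then $\Hom(X_0,\tau^eY)=0$, so the preinjective module $\tau^eY$ vanishes at some vertex.

An indecomposable module supported on $\{2,3\}$ is either the simple module $S_2$ or a flag, and in the second case its defect is at most $0$. So $\tau^eY$ is supported on $\{1,2\}$. It is therefore one of the injective modules $I_1,I_2$, of dimensions $(1,0,0)$ and $(1,1,0)$, or it is $S_2=\tau I_1$. Then $Y$ is also one of these three modules. None of them is a flag, which is a contradiction.
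\end{proof}

\section{Maximal green sequences for CGL extensions}\label{s:main}
In this section we prove the two theorems of the introduction.

\subsection{Existence}
\begin{proof}[Proof of Theorem \ref{A}(a)]
Let $L=\{k_0<\dots<k_r\}$ be a layer. By \eqref{shape}, its block in $B$ is the matrix $P$ for the profile of $L$ and the signs $\kappa_i=\ep_{k_i}$, where the vertex $i$ corresponds to $k_{i-1}$. Take the sequence of Proposition \ref{good} and label the segment $\Gamma_s$ by $v=k_s$. Its vectors are nonnegative combinations of the $\beta_{uv}$ with $u<v$.

Now shuffle the segments of all layers. List first the labels with $\ep_v=1$, in increasing order, and then those with $\ep_v=-1$, in decreasing order. For $v<v'$, the label $v$ precedes $v'$ exactly when $\ep_v=1$. This respects the order within each layer, and Theorem \ref{pos}(a) gives \eqref{ineq}. By Theorem \ref{crit}, the shuffle is a layered maximal green sequence of $B$.
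\end{proof}

\subsection{All reduced expressions}
\begin{proof}[Proof of Theorem \ref{B}]
As $R$ is balanced, its layers have type $A$. The sequence just constructed has length $\sum_L\binom{|L|}2$, which is the largest possible by Lemma \ref{lift}. Each move changes the length by at most one. So Theorem \ref{typeA} gives (a) and (b), apart from the comparison with \cite{Y}.

Let $R$ and $\w$ be as in \cite{Y}. When $\w$ interchanges the $i$-th and $(i+1)$-st elements of a layer, counted from the left in the current permutation, the sequence of \cite{Y} mutates at the $i$-th vertex of that layer. By \cite[\S5.2]{Y}, the arrows into this vertex are exactly the simple arrows from its neighbors in the layer. In particular the sequence is layered.

Put $\beta_{vu}=-\beta_{uv}$. By \eqref{cmut} and induction, the $c$-vector at the $i$-th vertex of a layer is always $\beta_{uv}$, where $u$ and $v$ are its $i$-th and $(i+1)$-st elements from the left. So the cone of each seed is the chamber of the current permutation, and the sequence is $\act(\w)$. It equals $\seq(\w)$ by Theorem \ref{typeA}(b).

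For (c), it suffices by (G3) and induction to show that, after any layered sequence, all arrows between different layers have infinite type. The current entries are $b'_{ji}=\omega(\cc_i,\cc_j)/d_j$, where $\cc_i$ and $\cc_j$ are roots of the two layers and $d$ is constant on each layer. So they are integer combinations of the initial entries between these layers. This settles the case of a common divisor.

Let $R$ be symmetric, and fix two layers $L,L'$. Place $1,\dots,N$ on a circle and view $\beta_{uv}$ as a chord. By Theorem \ref{pos}(b), $\omega(\beta,\beta')=0$ if the chords $\beta$ of $L$ and $\beta'$ of $L'$ do not cross. Since $\beta_{uv}+\beta_{vw}=\beta_{uw}$, the number $|\omega(\beta,\beta')|$ is the same for all $\beta$ crossing a fixed $\beta'$. The same holds with the layers interchanged.

If two chords of $L'$ each separate $L$, then some pair of elements of $L$ is separated by both. Hence $|\omega|$ has one value on all crossing pairs. If this value is nonzero, then by bilinearity it is attained on a pair of simple roots. So every nonzero product $|b'_{ij}b'_{ji}|$ between $L$ and $L'$ already occurs in $B$, and it is at least $4$.
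\end{proof}

\begin{remark}\label{explicit}
For $R$ as in \cite{Y}, the last argument makes \eqref{ineq} explicit. A shuffle of maximal green sequences of the linearly oriented type $A$ layers is a layered maximal green sequence exactly when the following holds. The root $\beta_{uv}$ precedes $\beta_{u'v'}$ whenever both occur, $u<u'<v<v'$, and their layers are distinct and joined by an arrow.

Some hypothesis is needed in Theorem \ref{B}(c). If two layers have one exchangeable vertex each and the quiver is a simple arrow between them, then the maximal green sequence of length $3$ is not layered.
\end{remark}

\subsection{Sharpness}
\begin{proof}[Proof of Theorem \ref{A}(b)]
Here $r\geq2$. Take $N=r+3$ and the layers $\{1,N\}$ and $[2,r+2]$. Put $d_1=1$ and $d_j=n_{j-1}$ for $2\leq j\leq r+1$. For a large integer $m$, let the nonzero entries of $\B$ be
\begin{gather*}
b_{j+1,j}=-1,\quad b_{j,j+1}=d_{j+1}/d_j,\quad b_{1j}=2d_j,\quad b_{j1}=-2\qquad(2\leq j\leq r),\\
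b_{r+2,r+1}=1,\qquad b_{1,r+1}=-2md_{r+1},\qquad b_{r+1,1}=2m,\qquad b_{N1}=-1.
\end{gather*}
We check the hypothesis of Proposition \ref{real}. Columns $2,\dots,r$ already have the form \eqref{form}. Mutations in $[2,r]$ fix rows $r+2$ and $N$, and they change $b_{1,r+1}$ and $b_{r+1,1}$ by amounts independent of $m$.

The sequence $2,3,\dots,r$ mutates at sinks of the subquiver on $[2,r+1]$. After it, the only nonzero entry of column $r+1$ in rows $2,\dots,r$ is $-d_{r+1}/d_r$. For large $m$ this column has the form $-(g-e_{r+2})$ with $g\geq0$. The sequence $r,r-1,\dots,2$, applied to $\B$, mutates at sources of the subquiver on $[1,r]$. After it, $b_{j1}=2$ for $2\leq j\leq r$. For large $m$, column $1$ has the form $g-e_N$ with $g\geq0$. So $\B$ comes from a quantum and from a Poisson CGL extension, with the required profiles.

The first row and the first column of $B$ are even, and mutation preserves this. So every arrow at the vertex $1$ has infinite type in every seed. By (G3), a maximal green sequence of $B$ must be layered. By Theorem \ref{crit}, it is obtained by inserting $\alpha_1$ into a maximal green sequence of the other layer, with $\omega(\alpha_1,\cdot)\leq0$ on the earlier vectors and $\omega(\alpha_1,\cdot)\geq0$ on the later ones. On that layer $\omega(\alpha_1,\cdot)=2\xi$, with $\xi$ as in Proposition \ref{bad}. That proposition excludes such a sequence.
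\end{proof}

\begin{remark}
For a small profile, the same matrices come from extensions covered by Theorem \ref{A}(a). Their quivers have oriented cycles, and arrows of different weights between the same two layers. By Theorem \ref{pos}(b) and the proof of Theorem \ref{B}(c), these extensions are not symmetric, even when they are balanced.
\end{remark}

\begin{proof}[Proof of Theorem \ref{A}(c)]
Take the layers $\{1,7\}$, $\{3,5\}$, $\{2,4,6\}$ and the matrix
\[
\B=\begin{pmatrix}
0&2&2&2n\\
-2&0&-2&n\\
-2&2&0&-2n\\
-2&-1&2&0\\
2&0&-1&2n\\
4&0&0&-1\\
-1&0&0&0
\end{pmatrix},\qquad(d_1,d_2,d_3,d_4)=(1,1,1,n).
\]
Column $2$ has the form \eqref{form}. So do the other columns after the following mutations, performed from left to right:
\[
\begin{array}{c|l|l}
\text{column}&\text{mutations}&\text{result}\\\hline
3&2&(2,2,0,0,-1,0,0)\\
4&2,3,2&(2n,n,0,0,0,-1,0)\\
1&2,3,2,4,2&(0,2,2,2,0,0,-1)
\end{array}
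\]
By Proposition \ref{real}, $\B$ comes from a quantum and from a Poisson CGL extension with profiles $(1)$, $(1)$ and $(1,n)$.

The rest of the argument follows \cite{Mi}. In every matrix mutation equivalent to $B$, rows and columns $1$ and $3$ are even, and $b_{24}=-nb_{42}$. So all arrows have infinite type. By (G3), a maximal green sequence of such a matrix mutates only at sources. By \eqref{cmut}, it then mutates at each vertex exactly once, and the quiver is acyclic.

Seven \cite[Theorem 1.2]{S} proved that a skew-symmetrizable matrix that is mutation equivalent to an acyclic one has an admissible quasi-Cartan companion. This gives a set of edges that meets each oriented chordless cycle in an odd number of edges, and each other chordless cycle in an even number. The quiver of $B$ is the complete graph on four vertices. It consists of the cycle $2\to3\to4\to2$ and the sink $1$, so exactly one of its four triangles is oriented. The four intersection numbers would therefore have an odd sum. But each edge lies in two triangles, so the sum is even. This contradiction completes the proof.
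\end{proof}

In the Poisson extensions just constructed, all $\la_k$ are positive integers. They satisfy every hypothesis of the main theorem of \cite{Y} except symmetry.

\end{document}
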